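\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\noindent}
\newcommand{\eop}{\ \ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}
\title{The remainder of Gaussian quadrature\\ for matrix valued functions and its sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact remainder formula is given for Gaussian quadrature with a $p\times p$ matrix measure. It is used to find, for every degree of precision and every $p$, all continuous integrands for which the Gaussian sum is always a lower bound. This is done for matrix valued integrands and, for scalar integrands, in the order of symmetric matrices, for the trace, and for all partial sums of eigenvalues in between. In each case the answer is the positivity of one Hankel matrix of derivatives, whose order is determined exactly.
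\end{abstract}

\section{Introduction}

Our purpose is to extend Markov's theorem on the remainder of Gaussian quadrature to matrix weights. Sinap and Van Assche \cite[Thm.\ 5.2]{SVA} proved that the zeros and rootvectors of the orthonormal matrix polynomial $P_n$ of a $p\times p$ weight $W$ give a formula
\begin{equation}\label{eq:sva}
\int_a^b F(x)W(x)G(x)^T\,dx\simeq\sum_i F(x_i)\Lambda_iG(x_i)^T
\end{equation}
which is exact when $\deg F+\deg G\le 2n-1$. For $p=1$ much more is true. Markov's formula gives the remainder for every smooth integrand $f$, and the Gaussian sum is a lower bound for every weight precisely when $f^{(2n)}\ge0$.

We obtain both statements for all $n$ and $p$. The remainder of (\ref{eq:sva}) is an integral of divided differences, and its sign is governed by the Hankel matrices
$$ \left(\frac{f^{(2n+i+j)}(x)}{(2n+i+j)!}\right)_{i,j=0}^{d}. $$
For a continuous scalar function $f$, let $R_n(f)$ be the $p\times p$ matrix $\int fW\,dx-\sum f(x_i)\Lambda_i$, where $\int W\,dx=I$. We prove that \emph{the sum of the $k$ smallest eigenvalues of $R_n(f)$ is non-negative for every weight if and only if the Hankel matrix with}
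$$ d=n(p-1)-k+1 $$
\emph{is positive semidefinite on $(a,b)$}, the derivatives being taken as distributions. Thus $d=n(p-1)$ decides whether $R_n(f)\geq0$, and $d=(n-1)(p-1)$ decides whether $\tr R_n(f)\geq 0$. The block Hankel matrix with $d=n(p-1)$ settles the case of matrix valued integrands.

Later work on (\ref{eq:sva}) has described all formulas of Gaussian type \cite{DP,DS} and the formulas with prescribed nodes (see \cite{ZZ} and its references). The sign of the remainder has been studied in numerical linear algebra, where (\ref{eq:sva}) is the block Lanczos approximation of $B^Tf(A)B$ \cite{GM}. As noted in \cite[Sec.\ 6]{ABF}, the remainder formula used there gives no information on the sign, and anti-Gaussian formulas \cite{FMRR} are used to estimate the error. Bounds for its norm are in \cite{XC}. The closest result known to us is due to Zimmerling, Druskin and Simoncini \cite{ZDS}. They proved monotone two-sided matrix bounds for $f(x)=1/(x+s)$, and hence for Stieltjes functions, and they report that these seem to persist for $e^{-sx}$. It follows from our criterion that for $p\geq2$ the bound fails for $e^{-sx}$, for every $n$ and on every interval.

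For $n=1$ the extreme cases $k=1$ and $k=p$ are, in essence, Jensen's operator inequality for matrices of fixed order and Jensen's trace inequality \cite{HP}. The Hankel criterion for matrix convexity of fixed order is due to Hansen and Tomiyama \cite{HT} and Hein\"avaara \cite{He1}. From Hein\"avaara \cite{He2} we take the idea of reading a difference of resolvents as a divided difference of $f$ times a square. The same Hankel matrices occur as necessary conditions in the theory of matrix $k$-tone functions of Franz, Hiai and Ricard \cite{FHR}.

Section 2 collects what we need on divided differences. In Section 3 the Gaussian formula is set up for an arbitrary, possibly degenerate, matrix measure. The remainder formula is proved in Section 4 and the two theorems on its sign in Section 5. Section 6 treats special integrands, bounds valid for all $p$, and two-sided bounds.

\section{Divided differences and Hankel matrices}

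Throughout, $[a,b]$ is a finite interval, all matrices are real, and $X\ge0$ means that $X$ is symmetric and positive semidefinite. We write $g_{[j]}=g^{(j)}/j!$. The divided difference of $g\in C^m[a,b]$ is
\begin{equation}\label{eq:hg}
[y_0,\ldots,y_m]\,g=\int g_{[m]}(s_0y_0+\cdots+s_my_m)\,ds,
\end{equation}
where $ds$ is the uniform probability measure on the simplex $s_i\geq0$, $\sum s_i=1$. It is symmetric and continuous in the points, and it equals $g_{[m]}(x)$ when all of them equal $x$. We use two more standard facts \cite{dB}. First,
\begin{equation}\label{eq:cancel}
[y_0,\ldots,y_m]\big((\cdot-y_0)g\big)=[y_1,\ldots,y_m]\,g .
\end{equation}
Second, if $g$ is a polynomial, then $[y_0,\ldots,y_m]g$ is the coefficient of $z^{-1}$ in the expansion of $g(z)/\prod(z-y_i)$ at infinity.

For a function $H$ with values in the symmetric matrices of some order, possibly $1$, put
$$ \Hk_{m,d}(H;x)=\big(H_{[m+i+j]}(x)\big)_{i,j=0}^d . $$
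The next lemma is the matrix valued form of an observation in \cite{He2}.

\begin{lemma}\label{lem:leib}
Let $H\in C^{m+2d}[a,b]$, let $q$ be a vector polynomial of degree $\le d$, and let $\hat q=\col(q_{[d]},\ldots,q_{[1]},q_{[0]})$. Then
\begin{equation}\label{eq:leib}
(q^THq)_{[m+2d]}(x)=\hat q(x)^T\,\Hk_{m,d}(H;x)\,\hat q(x).
\end{equation}
Consequently:
\begin{itemize}
\item[(1)] If $\Hk_{m,d}(H;\cdot)\ge0$ on $[a,b]$, then $[y_0,\ldots,y_{m+2d'}](q^THq)\ge0$ for all points $y_i\in[a,b]$, all $0\le d'\le d$ and all $q$ of degree $\le d'$.
\item[(2)] If $(q^THq)_{[m+2d]}(x)\geq0$ for all $q$ of degree $\le d$, then $\Hk_{m,d}(H;x)\geq0$.
\end{itemize}
\end{lemma}

\head{Proof}
By the rule of Leibniz the left side of (\ref{eq:leib}) is $\sum_{i,j\le d}q_{[i]}^TH_{[m+2d-i-j]}q_{[j]}$. Replacing $i,j$ by $d-i,d-j$ gives the right side. Statement (1) follows from (\ref{eq:hg}), because $\Hk_{m,d'}$ is a principal submatrix of $\Hk_{m,d}$. Statement (2) follows because $\hat q(x)$ can be any vector. \eop

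We say that a continuous function $H$ on $[a,b]$ belongs to $\Pc_{m,d}$ if $\Hk_{m,d}(H;\cdot)\ge0$ on $(a,b)$ in the sense of distributions. This means that its value on every non-negative test function is positive semidefinite. For $H\in C^{m+2d}$ it is the pointwise condition. The class is closed under uniform limits. If $m\geq2$, its members are of class $C^{m+2d-2}$ on $(a,b)$, since the last diagonal block shows that $H^{(m+2d)}$ is a measure.

Let $c=(a+b)/2$ and $0<\theta<1$. Choose a smooth probability density $\phi_\theta$ with compact support in $|s|<(1-\theta)(b-a)/2$, and put
\begin{equation}\label{eq:moll}
H^\theta(x)=\int H\big(c+\theta(x-c)-s\big)\,\phi_\theta(s)\,ds .
\end{equation}

\begin{lemma}\label{lem:moll}
The functions $H^\theta$ are smooth on $[a,b]$ and tend uniformly to $H$ as $\theta\to1$. Moreover $H\in\Pc_{m,d}$ if and only if $\Hk_{m,d}(H^\theta;\cdot)\ge0$ on $[a,b]$ for all $\theta$.
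\end{lemma}

\head{Proof}
The first statement is standard, and it gives the ``if'' part. For the other part, $\Hk_{m,d}(H^\theta;x)$ is obtained by applying the distribution $\Hk_{m,d}(H;\cdot)$ to a non-negative test function and multiplying block $(i,j)$ by $\theta^{m+i+j}$. Both operations preserve positivity. \eop

\section{Gaussian quadrature for matrix measures}

A \emph{measure} will be a finite Borel measure $\mu$ on $[a,b]$ whose values are positive semidefinite $p\times p$ matrices. Its moments are $S_j=\int x^jd\mu$, and it is \emph{normalized} if $S_0=I$. A \emph{positive weight} is a measure $W(x)\,dx$ with $W$ continuous and positive definite on $[a,b]$.

A \emph{realization} of $\mu$ consists of a self-adjoint operator $A$ with spectrum in $[a,b]$ on a real Hilbert space, and a linear map $B$ from $\R^p$ into that space, such that $\int g\,d\mu=B^Tg(A)B$ for continuous $g$. One realization is the space $L^2(\mu)$ of vector functions with inner product $\int\varphi^Td\mu\,\psi$. There $A$ is multiplication by $x$ and $B$ is the inclusion of the constants.

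Fix $n\geq1$. Let $\Kr_n$ be the sum of the ranges of $B,AB,\ldots,A^{n-1}B$, let $N\le np$ be its dimension, and let $\Pi$ be the orthogonal projection onto it. The operator $J=\Pi A|_{\Kr_n}$ has an orthonormal basis of eigenvectors $e_1,\ldots,e_N$, with eigenvalues $x_1,\ldots,x_N\in[a,b]$ that need not be distinct. With $v_i=B^Te_i$ the \emph{Gaussian rule} of $\mu$ is
$$ \mu_n=\sum_{i=1}^N v_iv_i^T\delta_{x_i},\qquad\text{so that}\qquad \int g\,d\mu_n=B^Tg(J)B,\qquad \sum_{i=1}^N v_iv_i^T=S_0 . $$
This is the usual block Lanczos description \cite{GM}. We will use the following properties.

\begin{itemize}
\item[(G1)] The block matrices $M_0=(S_{i+j})_{i,j=0}^{n-1}$ and $M_1=(S_{i+j+1})_{i,j=0}^{n-1}$ represent the inner product and the form of $J$ on the generators of $\Kr_n$. Hence $\mu_n$ depends only on $S_0,\ldots,S_{2n-1}$.
\item[(G2)] Call $\mu$ \emph{nondegenerate} if $M_0$ is invertible, that is, $N=np$. In a suitable orthonormal basis $J$ is then $M_0^{-1/2}M_1M_0^{-1/2}$ and $B$ is the first block column of $M_0^{1/2}$. Hence $\mu\mapsto\mu_n$ is weakly continuous at nondegenerate measures.
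\item[(G3)] The map $\mu\mapsto\mu_n$ commutes with affine changes of the variable and with congruences $\mu\mapsto X^T\mu X$, $X$ invertible, since neither changes $\Kr_n$.
\end{itemize}

For a weight in the sense of \cite{SVA}, the rule $\mu_n$ is the formula (\ref{eq:sva}). Indeed, the coefficients there are positive semidefinite and their ranks add up to $np$, so that formula can be written as $\sum_{i=1}^{np}w_iw_i^T\delta_{y_i}$. Since it is exact up to degree $2n-1$, the map $\varphi\mapsto(w_i^T\varphi(y_i))_i$ is an isometry of $\Kr_n\subset L^2(\mu)$ onto $\R^{np}$. It carries $J$ to $\diag(y_i)$ and $B$ to the matrix with rows $w_i^T$.

For a scalar function $f$ and a symmetric $p\times p$ matrix function $H$ we define the remainders
$$ R_n(f)=\int f\,d\mu-\int f\,d\mu_n,\qquad \rho_n(H)=\int\tr(H\,d\mu)-\sum_{i=1}^Nv_i^TH(x_i)v_i . $$
The first is a matrix and the second is a number, and $\tr(XR_n(f))=\rho_n(fX)$ for symmetric $X$. The functional $\rho_n$ also covers (\ref{eq:sva}): the $(r,s)$ entry of its remainder is $\rho_n(H)$, where $H$ is the symmetric part of the product of column $s$ of $G^T$ and row $r$ of $F$.

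\section{The remainder}

Put $\omega(z)=\prod_{i=1}^N(z-x_i)$, and let $\Gamma=(1-\Pi)A|_{\Kr_n}$. We start from a standard resolvent identity. Related forms are used in \cite{Du,XC}.

\begin{lemma}\label{lem:res}
Let $z\in\R\setminus[a,b]$ and $Y=(z-J)^{-1}B=\sum_i e_iv_i^T/(z-x_i)$. In every realization,
$$ R_n\big((z-\cdot)^{-1}\big)=(\Gamma Y)^T(z-A)^{-1}\,\Gamma Y . $$
\end{lemma}

\head{Proof}
Let $Z=(z-A)^{-1}$. From $(z-A)Y=B-\Gamma Y$ we get $ZB=Y+Z\Gamma Y$. Therefore
$$ B^TZB=B^TY+(ZB)^T\Gamma Y=B^TY+Y^T\Gamma Y+(\Gamma Y)^TZ\Gamma Y . $$
The term $Y^T\Gamma Y$ vanishes because the range of $\Gamma$ is orthogonal to $\Kr_n$. \eop

Now take the realization $L^2(\mu)$ and represent each $e_i$ by a vector polynomial of degree $<n$. Then $\Gamma e_i$ is the polynomial $c_i(t)=(t-x_i)e_i(t)$. Write $d\mu=w\,d\tau$ with $\tau=\tr\mu$, and define a $p\times p$ matrix polynomial in $z$ by
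\begin{equation}\label{eq:Q}
Q_t(z)=\omega(z)\sum_{i=1}^N\frac{v_i\,c_i(t)^T}{z-x_i}\;w(t)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:rem}
Let $\mu$ be any measure. For $\tau$-almost every $t$ the degree of $Q_t$ is at most $N-n$ (so $Q_t=0$ if $N<n$), and for every $H\in C^{2N}[a,b]$
\begin{equation}\label{eq:rem}
\rho_n(H)=\int\,[x_1,x_1,\ldots,x_N,x_N,t]\,\tr\big(Q_t^THQ_t\big)\,d\tau(t).
\end{equation}
\end{theorem}

\head{Proof}
Let $u\in\R^p$ and $0\le j\le n-2$. Then $J^jBu=A^jBu$, and $A$ maps this vector into $\Kr_n$. Hence
$$ \sum_i x_i^j\,(v_i^Tu)\,c_i=\Gamma J^jBu=0\quad\text{in }L^2(\mu). $$
This means that $\sum_ix_i^jv_ic_i(t)^Tw(t)^{1/2}=0$ almost everywhere. These matrices are the coefficients of $z^{-1},\ldots,z^{-(n-1)}$ in $Q_t(z)/\omega(z)$, which proves the bound on the degree.

Since $\Gamma Y=\sum c_iv_i^T/(z-x_i)$, Lemma \ref{lem:res} gives for large $z$
\begin{equation}\label{eq:gen}
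\sum_{j\ge0}\frac{R_n(x^j)}{z^{j+1}}=\int\frac{Q_t(z)Q_t(z)^T}{\omega(z)^2(z-t)}\,d\tau(t).
\end{equation}
The coefficients of $Q_t$ are bounded in $t$, so the right side can be expanded under the integral sign. Multiply (\ref{eq:gen}) by a polynomial $H(z)$, take the trace, and compare the coefficients of $z^{-1}$. This gives (\ref{eq:rem}) for polynomials. By (\ref{eq:hg}) both sides of (\ref{eq:rem}) are continuous on $C^{2N}[a,b]$, in which the polynomials are dense. \eop

\head{Special case.}
Let $d\mu=W\,dx$ be a weight as in \cite{SVA}, so that $N=np$. Each $c_i$ has degree $\le n$ and is orthogonal to $\Kr_n$, hence $c_i(t)=P_n(t)^T\beta_i$ with $\beta_i\in\R^p$. The sum in (\ref{eq:Q}) is therefore $r(z)P_n(t)$ for some rational matrix function $r$. At $z=t$ this sum is $\sum v_ie_i(t)^T=I$, so $r=P_n^{-1}$. With the matrix polynomial $Q=\omega P_n^{-1}$, of degree $n(p-1)$, the remainder of (\ref{eq:sva}) is thus
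$$ \int_a^b[x_1,x_1,\ldots,x_N,x_N,t]\,\Big(F\,Q\;P_n(t)W(t)P_n(t)^T\;Q^TG^T\Big)\,dt , $$
where the divided difference acts on the variable of $F$, $Q$ and $G$. If $\deg F+\deg G\le2n-1$, it is applied to a polynomial of degree $<2N$ and vanishes. This is the exactness theorem of \cite{SVA}. For $p=1$ the factor $Q$ is constant and we have Markov's formula.

\begin{corollary}\label{cor:peano}
For every $\mu$ there is a positive semidefinite matrix measure $K$ on $[a,b]$ such that
$$ \rho_n(H)=\int\tr\big(\Hk_{2n,\,n(p-1)}(H;x)\,dK(x)\big),\qquad H\in C^{2np}[a,b]. $$
\end{corollary}

\head{Proof}
If $N<n$, take $K=0$. Otherwise apply (\ref{eq:hg}) and (\ref{eq:leib}), with $m=2n$ and $d=N-n$, to each column $q$ of $Q_t$ in (\ref{eq:rem}). The measure $K$ is the resulting superposition of the measures $\hat q(x)\hat q(x)^T\delta_x$, bordered by zeros if $N<np$. \eop

\section{The sign of the remainder}

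\subsection{Matrix valued integrands}

To see that the whole Hankel matrix is needed, we show that essentially every vector polynomial of degree $\le n(p-1)$ occurs in a remainder.

\begin{lemma}\label{lem:test}
Let $N=np$ and let $x_1,\ldots,x_N,t\in(a,b)$ be distinct. Call an $\R^p$-valued polynomial $q$ of degree $\le N-n$ admissible if the $N$ vectors $\col(x_i^lq(x_i))_{l=0}^{n-1}$ are linearly independent.
\begin{itemize}
\item[(1)] The admissible polynomials are dense among all $\R^p$-valued polynomials of degree $\le N-n$.
\item[(2)] Let $q$ be admissible and $\alpha_1,\ldots,\alpha_N>0$. For small $\varepsilon>0$ there are nondegenerate measures $\mu^\varepsilon$, realized by matrices of order $N+1$ and with total mass $S_0=\sum\alpha_i^2q(x_i)q(x_i)^T$, whose remainders $\rho_n^\varepsilon$ satisfy
$$ \lim_{\varepsilon\to0}\varepsilon^{-2}\rho_n^\varepsilon(H)=[x_1,x_1,\ldots,x_N,x_N,t]\,(q^THq),\qquad H\in C^{2N}[a,b]. $$
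\end{itemize}
\end{lemma}

\head{Proof}
(1) Admissibility means that a polynomial in the coefficients of $q$ does not vanish, so one example suffices. Split the points $x_i$ into $p$ groups of $n$ points, and let component $r$ of $q$ be the product of the factors $z-x_i$ with $x_i$ outside group $r$. Up to permutations and non-zero factors, the determinant is then a product of $p$ Vandermonde determinants.

(2) Put $v_i=\alpha_iq(x_i)$ and $\gamma_i=1/(\alpha_i\omega'(x_i))$, where $\omega(z)=\prod(z-x_i)$. Then
$$ \sum_{i=1}^N\frac{\gamma_iv_i}{z-x_i}=\frac{q(z)}{\omega(z)}=O(z^{-n}). $$
Let $D=\diag(x_i)$ and let $V$ have rows $v_i^T$. The last relation says that $\gamma^TD^jV=0$ for $0\le j\le n-2$. Let $\mu^\varepsilon$ be the measure realized by
$$ A=\begin{pmatrix}D&\varepsilon\gamma\\ \varepsilon\gamma^T&t\end{pmatrix},\qquad B=\begin{pmatrix}V\\0\end{pmatrix}. $$
For small $\varepsilon$ the spectrum of $A$ lies in $(a,b)$. By induction $A^jB=\col(D^jV,0)$ for $j\le n-1$. Since $q$ is admissible, $\Kr_n=\R^N\oplus0$. So $\mu^\varepsilon$ is nondegenerate, $J=D$, and $\Gamma Y=\varepsilon\,e\,q(z)^T/\omega(z)$, where $e$ is the last coordinate vector.

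Let $\sigma_\varepsilon$ be the spectral probability measure of $A$ for the vector $e$. By Lemma \ref{lem:res},
$$ R_n\big((z-\cdot)^{-1}\big)=\varepsilon^2\int\frac{q(z)q(z)^T}{\omega(z)^2(z-s)}\,d\sigma_\varepsilon(s). $$
As in the proof of Theorem \ref{thm:rem}, this implies
$$ \rho^\varepsilon_n(H)=\varepsilon^2\int[x_1,x_1,\ldots,x_N,x_N,s](q^THq)\,d\sigma_\varepsilon(s). $$
Finally $\sigma_\varepsilon\to\delta_t$ weakly, and the integrand is continuous in $s$. \eop

\begin{theorem}\label{thm:matrix}
Let $n,p\ge1$ and let $H$ be a continuous symmetric $p\times p$ matrix function on $[a,b]$. The following are equivalent:
\begin{itemize}
\item[(a)] $\rho_n(H)\ge0$ for every measure;
\item[(b)] $\rho_n(H)\ge0$ for every positive weight;
\item[(c)] $H\in\Pc_{2n,\,n(p-1)}$.
\end{itemize}
\end{theorem}

\head{Proof}
If (c) holds, then $\rho_n(H^\theta)\ge0$ by Lemma \ref{lem:moll} and Corollary \ref{cor:peano}, and $\theta\to1$ gives (a). Clearly (a) implies (b).

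Assume (b). Every measure is a weak limit of positive weights, so by (G2) we have $\rho_n(H)\geq0$ for every nondegenerate measure. By (\ref{eq:moll}), $H^\theta$ is an average of compositions of $H$ with affine maps of $[a,b]$ into itself. By (G3) it follows that $\rho_n(H^\theta)\geq0$ for every nondegenerate measure. Lemma \ref{lem:test} now gives, with $N=np$,
$$ [x_1,x_1,\ldots,x_N,x_N,t]\,(q^TH^\theta q)\ge0 $$
for distinct interior points and admissible $q$. By density this holds for all $q$ of degree $\le n(p-1)$. Let all the points tend to $x\in[a,b]$. Lemma \ref{lem:leib}(2) gives $\Hk_{2n,n(p-1)}(H^\theta;x)\ge0$, and (c) follows from Lemma \ref{lem:moll}. \eop

\subsection{Scalar integrands}

For a symmetric $p\times p$ matrix $X$ let $s_k(X)$ be the sum of its $k$ smallest eigenvalues. By Ky Fan's principle, $s_k(X)$ is the minimum of $\tr(U^TXU)$ over the $p\times k$ matrices $U$ with $U^TU=I$. For normalized measures the vectors $v_i$ satisfy $\sum v_iv_i^T=I$. Through the Cauchy--Binet formula, this relation lowers the order of the Hankel matrix by exactly $k-1$.

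\begin{theorem}\label{thm:main}
Let $n\ge1$, $1\le k\le p$ and $d=n(p-1)-k+1$. For a continuous function $f:[a,b]\to\R$ the following are equivalent:
\begin{itemize}
\item[(a)] $s_k(R_n(f))\ge0$ for every normalized measure;
\item[(b)] $s_k(R_n(f))\ge0$ for every normalized positive weight;
\item[(c)] $f\in\Pc_{2n,d}$.
\end{itemize}
\end{theorem}

\head{Proof}
Since (a) implies (b), two implications remain.

\medskip\noindent
(c) $\Rightarrow$ (a). By Lemma \ref{lem:moll} we may assume that $f$ is smooth and $\Hk_{2n,d}(f;\cdot)\geq0$ on $[a,b]$. Let $\mu$ be normalized and $U^TU=I$. Theorem \ref{thm:rem} with $H=fUU^T$ gives
$$ \tr\big(U^TR_n(f)U\big)=\int\sum_y\,[x_1,x_1,\ldots,x_N,x_N,t]\,\big(f\,y^Ty\big)\,d\tau(t), $$
where $y$ runs through the columns of $U^TQ_t$. We show that each term is non-negative.

Put $u_i=U^Tv_i\in\R^k$, so that $\sum u_iu_i^T=I$. By (\ref{eq:Q}) and Theorem \ref{thm:rem}, for almost every $t$ each column has the form
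$$ y(z)=\omega(z)\sum_{i=1}^N\frac{\beta_iu_i}{z-x_i},\qquad\beta_i\in\R,\qquad\deg y\le N-n . $$
For $L\subset\{1,\ldots,N\}$ let $u_L$ be the matrix with columns $u_i$, $i\in L$. The Cauchy--Binet formula for the $k\times(N+1)$ matrix $(y\ u_1\ \ldots\ u_N)$ gives
$$ 1+y^Ty=\det(I+yy^T)=\sum_{|L|=k}\det(u_L)^2+\sum_{|L|=k-1}\det(y\ u_L)^2 . $$
The first sum is $\det(\sum u_iu_i^T)=1$. Hence
\begin{equation}\label{eq:cb}
y^Ty=\sum_{|L|=k-1}\det(y\ u_L)^2 .
\end{equation}
When $\det(y\ u_L)$ is expanded, the terms with $i\in L$ vanish. Therefore, even if some nodes coincide,
$$ \det\big(y(z)\ u_L\big)=\omega(z)\sum_{i\notin L}\frac{\beta_i\det(u_i\ u_L)}{z-x_i}=g_L(z)\prod_{i\in L}(z-x_i), $$
with a polynomial $g_L$ of degree at most $d'=N-n-k+1\le d$. If $d'<0$, then $g_L=0$. Otherwise (\ref{eq:cancel}) and (\ref{eq:cb}) give
$$ [x_1,x_1,\ldots,x_N,x_N,t]\,(f\,y^Ty)=\sum_{|L|=k-1}[\,(x_i,x_i)_{i\notin L},\,t\,]\,(fg_L^2). $$
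The divided differences on the right have order $2(N-k+1)=2n+2d'$. They are non-negative by Lemma \ref{lem:leib}(1).

\medskip\noindent
(b) $\Rightarrow$ (c). Every normalized measure is a weak limit of positive weights, and a congruence tending to the identity normalizes these weights. By (G2), the inequality in (b) therefore holds for every normalized nondegenerate measure.

Let $\mu$ be any nondegenerate measure. Let $E$ consist of the first $k$ columns of the identity and put $T=E^TS_0E$. Apply the inequality to $S_0^{-1/2}\mu S_0^{-1/2}$, with $U=S_0^{1/2}ET^{-1/2}$. By (G3) we obtain
\begin{equation}\label{eq:T}
\rho_n\big(f\,ET^{-1}E^T\big)\ge0 .
\end{equation}
An affine change of the variable does not alter $S_0$, so (\ref{eq:T}) also holds for $f^\theta$. By Lemma \ref{lem:moll} we may thus assume that $f$ is smooth.

Apply (\ref{eq:T}) to the measures of Lemma \ref{lem:test}, whose total mass does not depend on $\varepsilon$. With $N=np$ and $y=E^Tq$ this gives
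\begin{equation}\label{eq:y}
[x_1,x_1,\ldots,x_N,x_N,t]\,\big(f\,y^TT^{-1}y\big)\ge0,\qquad T=\sum_{i=1}^N\alpha_i^2\,y(x_i)y(x_i)^T .
\end{equation}
By Lemma \ref{lem:test}(1) and continuity, (\ref{eq:y}) holds for every $\R^k$-valued polynomial $y$ of degree $\le N-n$ and all $\alpha_i\ge0$ for which $T$ is invertible.

Let $g$ be a polynomial of degree $\le d$ with $g(x_1)\ne0$, and choose the components
$$ y_1(z)=g(z)\prod_{j=2}^k(z-x_j),\qquad y_l(z)=\prod_{j\le k,\ j\ne l}(z-x_j),\quad l=2,\ldots,k . $$
Their degrees are at most $d+k-1=N-n$. For $l\le k$ the vector $y(x_l)$ is a non-zero multiple of the $l$th coordinate vector. Take $\alpha_1=1$, $\alpha_2=\cdots=\alpha_k=\alpha$ and $\alpha_i=0$ for $i>k$. Then $T$ is diagonal and invertible, and $T^{-1}\to\diag(y_1(x_1)^{-2},0,\ldots,0)$ as $\alpha\to\infty$. From (\ref{eq:y}) and (\ref{eq:cancel}) we get
$$ [x_1,x_1,x_{k+1},x_{k+1},\ldots,x_N,x_N,t]\,(fg^2)\ge0 . $$
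The restriction $g(x_1)\neq0$ is removed by continuity. This divided difference has order $2(N-k+1)=2n+2d$. Let all the points tend to $x$. Then Lemma \ref{lem:leib}(2) gives $\Hk_{2n,d}(f;x)\ge0$. \eop

For $k=1$ the normalization can be omitted: if $f\in\Pc_{2n,n(p-1)}$, then Theorem \ref{thm:matrix} with $H=fuu^T$, $u\in\R^p$, gives $R_n(f)\geq0$ for every measure.

The classes $\Pc_{2n,d}$ decrease strictly with $d$, so no other value of $d$ can be used in Theorem \ref{thm:main}. To see this, take a polynomial $f$ for which $\Hk_{2n,d}(f;c)$ is positive definite and $f^{(2n+2d+2)}(c)<0$. For small $\theta$, the polynomial $f(c+\theta(x-c))$ is in $\Pc_{2n,d}$ but not in $\Pc_{2n,d+1}$.

\begin{corollary}\label{cor:mono}
The conditions of Theorem \ref{thm:main} hold if and only if
$$ s_k\left(\int f\,d\mu_{n+1}-\int f\,d\mu_n\right)\ge0 $$
for every normalized measure $\mu$. If they fail, there is a counterexample with $\mu_{n+1}=\mu$ which is realized by a matrix $A$ of order $np+1$.
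\end{corollary}

\head{Proof}
By Theorem \ref{thm:rem}, $\mu_{n+1}$ has the same moments $S_0,\ldots,S_{2n-1}$ as $\mu$. By (G1) its Gaussian rule is $\mu_n$, so (a) gives the inequality. Conversely, the proof of (c) used the inequality only for normalized affine images of the measures $\mu^\varepsilon$. For these $\Gamma\neq0$, so $\Kr_{n+1}=\R^{np+1}$ and $\mu_{n+1}=\mu$. \eop

\section{Applications}

\subsection{Special integrands}

Let $s\notin[a,b]$ and $f(x)=1/(x-s)$. Then $f_{[j]}=(-1)^j(x-s)^{-j-1}$, so every $\Hk_{m,d}(f;x)$ has rank one and is semidefinite, with the sign of $(-1)^m(x-s)^{m+1}$. For $s<a$ we recover the lower bound and the monotonicity in \cite{ZDS}. Complete monotonicity of $f$, however, is not enough.

\begin{proposition}\label{prop:exp}
Let $p\ge2$, and let $f(x)=e^{sx}$ with $s\neq0$, or $f(x)=x^{-2}$ with $a>0$. For every $n\ge1$ there is a normalized positive weight on $[a,b]$ for which $R_n(f)$ has a negative eigenvalue. For every $n\geq2$ there is one for which $\tr R_n(f)<0$.
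\end{proposition}

\head{Proof}
In both statements $d\ge1$, so condition (c) would require $f_{[m]}f_{[m+2]}\ge f_{[m+1]}^2$ for $m=2n$. The quotient of the two sides is $(m+1)/(m+2)$ for the exponential and $(m+1)(m+3)/(m+2)^2$ for $x^{-2}$. Both are less than $1$. \eop

\head{Example.}
Let $n=p=2$, let $B$ consist of the first two columns of the identity of order $5$, and let
$$ A=\begin{pmatrix}0&0&10&0&0\\0&0&0&1&0\\10&0&0&10&1\\0&1&10&0&2\\0&0&1&2&0\end{pmatrix}. $$
Then $J$ is the leading $4\times4$ block of $A$, and $\tr R_2(x^j)$ equals $104$, $4040$ and $81428$ for $j=4,5,6$. The function $f(x)=(x-8)^6$ has $f^{(4)}\geq0$ on the whole line, but
$$ \tr R_2(f)=81428-48\cdot4040+960\cdot104=-12652 . $$

\subsection{Bounds for all matrix sizes}

\begin{theorem}\label{thm:allp}
Let $f$ be continuous on $[a,b]=[-1,1]$. Then $R_n(f)\ge0$ for all measures of all sizes $p$ if and only if
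\begin{equation}\label{eq:tone}
f(x)=\pi(x)+\int_{[-1,1]}\frac{x^{2n}}{1-\lambda x}\,d\sigma(\lambda),\qquad -1<x<1,
\end{equation}
with a polynomial $\pi$ of degree $<2n$ and a finite positive scalar measure $\sigma$. For $n\ge2$ the same condition is necessary and sufficient for $\tr R_n(f)\geq0$ to hold for all normalized measures of all sizes.
\end{theorem}

\head{Proof}
By Theorem \ref{thm:main}, each of the two properties means that $f\in\Pc_{2n,d}$ for all $d$. If (\ref{eq:tone}) holds, then $f_{[2n+j]}(x)=\int\lambda^j(1-\lambda x)^{-2n-j-1}d\sigma(\lambda)$, so all the Hankel matrices are positive semidefinite.

Conversely, let $f\in\Pc_{2n,d}$ for all $d$. Then $f$ is smooth on $(-1,1)$, and we can write $f=\pi_0+x^{2n-2}g$ with $g$ smooth and $\deg\pi_0<2n-2$. For $\deg q\le d$, formula (\ref{eq:cancel}) and Lemma \ref{lem:leib}(1) give
$$ [y_0,\ldots,y_{2d+2}]\,(gq^2)=[\underbrace{0,\ldots,0}_{2n-2},y_0,\ldots,y_{2d+2}]\,(fq^2)\ge0 . $$
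By a theorem of Hein\"avaara \cite[Sec.\ 1]{He2}, the non-negativity of the left side for all such $q$ and all distinct points is equivalent to the convexity of $g$ on Hermitian matrices of order $d+1$. So $g$ is operator convex on $(-1,1)$. Every such function has the form $g(x)=\alpha+\beta x+\int x^2(1-\lambda x)^{-1}d\sigma(\lambda)$, with a finite positive measure $\sigma$ on $[-1,1]$ \cite[Thm.\ V.4.6]{Bh}. This is (\ref{eq:tone}). \eop

The functions (\ref{eq:tone}) are the operator $2n$-tone functions of \cite{FHR}.

\subsection{Two-sided bounds}

Let $\mu$ live on $[a',b']\subset[a,b]$ and let $\xi$ be $a'$ or $b'$. Put $d\mu^\xi=|x-\xi|\,d\mu$ and $g^\xi(x)=[\xi,x]f$. The Gauss--Radau sum with a node at $\xi$ is
$$ G^\xi_n(f)=f(\xi)S_0\pm\int g^\xi\,d(\mu^\xi)_n , $$
with the plus sign for $\xi=a'$ and the minus sign for $\xi=b'$. It is exact up to degree $2n$.

\begin{theorem}\label{thm:radau}
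Let $f\in C^{2np+1}[a,b]$ and $d=n(p-1)$. Then
$$ G_n^{a'}(f)\le\int f\,d\mu\le G_n^{b'}(f) $$
holds for all subintervals $[a',b']$ and all measures on them if and only if $\Hk_{2n+1,d}(f;\cdot)\ge0$ on $[a,b]$.
\end{theorem}

\head{Proof}
We have $\int f\,d\mu-G_n^\xi(f)=\pm R_n(g^\xi)$, where the remainder is that of $\mu^\xi$. For $\deg q\le d$, formula (\ref{eq:cancel}) gives
$$ [y_0,\ldots,y_{2np}]\,(g^\xi q^2)=[\xi,y_0,\ldots,y_{2np}]\,(fq^2). $$
If $\Hk_{2n+1,d}(f;\cdot)\geq0$, then both parts of Lemma \ref{lem:leib} show that $g^\xi\in\Pc_{2n,d}$. Hence $R_n(g^\xi)\geq0$, which gives both inequalities.

Conversely, let $a\le a'<a''<b$. Every measure on $[a'',b]$ is of the form $\mu^{a'}$. By Theorem \ref{thm:main}, the left inequality therefore implies $\Hk_{2n,d}(g^{a'};\cdot)\ge0$ on $[a'',b]$. Let $a''\to a'$ and use $g^{a'}_{[j]}(a')=f_{[j+1]}(a')$. This gives $\Hk_{2n+1,d}(f;a')\geq0$ for $a'<b$, and at $b$ by continuity. \eop

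Finally, these results give computable bounds for every $f\in C^{2np}[a,b]$, including the exponential. Let $h$ be a sum of $d+1$ functions $1/(x-s)$ with distinct poles $s<a$, where $d=n(p-1)$. Then $\Hk_{2n,d}(h;x)$ is positive definite, being a sum of $d+1$ positive matrices of rank one built from independent Vandermonde vectors. By Theorem \ref{thm:main} applied to $\kappa h\pm f$, the smallest constant such that $-\kappa R_n(h)\le R_n(f)\le\kappa R_n(h)$ for all measures is
$$ \kappa=\max_{a\le x\le b}\big\|\Hk_{2n,d}(h;x)^{-1/2}\,\Hk_{2n,d}(f;x)\,\Hk_{2n,d}(h;x)^{-1/2}\big\|_2 . $$
Theorem \ref{thm:radau} applied to $-h$ then bounds $R_n(h)$ from above by $G_n^a(h)-\int h\,d\mu_n$, which depends only on the moments $S_0,\ldots,S_{2n}$.

\begin{thebibliography}{99}
\bibitem{ABF} F. Arrigo, M. Benzi and C. Fenu, \emph{Computation of generalized matrix functions}, arXiv:1512.01446.
\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.
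\bibitem{dB} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory 1 (2005), 46--69.
\bibitem{DS} H. Dette and W. J. Studden, \emph{Quadrature formulas for matrix measures---a geometric approach}, Linear Algebra Appl. 364 (2003), 33--64.
\bibitem{Du} A. J. Dur\'an, \emph{Markov's theorem for orthogonal matrix polynomials}, Canad. J. Math. 48 (1996), 1180--1195.
\bibitem{DP} A. J. Dur\'an and B. Polo, \emph{Gaussian quadrature formulae for matrix weights}, Linear Algebra Appl. 355 (2002), 119--146.
\bibitem{FMRR} C. Fenu, D. Martin, L. Reichel and G. Rodriguez, \emph{Block Gauss and anti-Gauss quadrature with application to networks}, SIAM J. Matrix Anal. Appl. 34 (2013), 1655--1684.
\bibitem{FHR} U. Franz, F. Hiai and \'E. Ricard, \emph{Higher order extension of L\"owner's theory: operator $k$-tone functions}, arXiv:1105.3881.
\bibitem{GM} G. H. Golub and G. Meurant, \emph{Matrices, Moments and Quadrature with Applications}, Princeton University Press, 2010.
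\bibitem{HP} F. Hansen and G. K. Pedersen, \emph{Jensen's operator inequality}, Bull. London Math. Soc. 35 (2003), 553--564.
\bibitem{HT} F. Hansen and J. Tomiyama, \emph{Differential analysis of matrix convex functions}, arXiv:math/0601290.
\bibitem{He1} O. Hein\"avaara, \emph{Local characterizations for the matrix monotonicity and convexity of fixed order}, arXiv:1608.07516.
\bibitem{He2} O. Hein\"avaara, \emph{Characterizing matrix monotonicity of fixed order on general sets}, arXiv:1906.06155.
\bibitem{SVA} A. Sinap and W. Van Assche, \emph{Polynomial interpolation and Gaussian quadrature for matrix valued functions}, Linear Algebra Appl. 207 (1994), 71--114.
\bibitem{XC} Q. Xu and T. Chen, \emph{A posteriori error bounds for the block-Lanczos method for matrix function approximation}, arXiv:2211.15643.
\bibitem{ZZ} A. Zalar and I. Zobovi\v c, \emph{The matricial univariate rational truncated moment problem}, arXiv:2608.28227.
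\bibitem{ZDS} J. Zimmerling, V. Druskin and V. Simoncini, \emph{Monotonicity, bounds and acceleration of block Gauss and Gauss--Radau quadrature for computing $B^T\phi(A)B$}, arXiv:2407.21505.
\end{thebibliography}
\end{document}
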